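\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Step}[1]{\medskip {\sc Step {#1}.}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nMat}[2]{\mathrm{M}_{#2}(#1)}
\newcommand{\rproj}[1]{\mathrm{proj}\textrm{-}{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\title[Morita Equivalence With the Opposite Ring]{A Short Proof of First's Theorem on Morita Equivalence With the Opposite Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

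\begin{document}

\begin{abstract}
First proved that a semilocal or $\Q$-finite ring is Morita equivalent to its opposite precisely when it is Morita equivalent to a ring with an anti-automorphism, and that the action on the center can be prescribed. We give a short, self-contained proof of this result and of the periodicity theorem behind it. Both follow because only finitely many finitely generated projective modules over such a ring share a given endomorphism ring. The arithmetic input, a form of the Jordan--Zassenhaus Theorem, is proved directly from the expansion $\det(1+h)=1+\tr h+O(\|h\|^2)$ and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Overview}
\label{section:overview}

Fix a ring $R$ with center $C$ and an automorphism $\sigma$ of $C$. We compare two conditions, labeled as in \cite{Fi15}:
\begin{enumerate}
\item[(B)] some $C$-algebra that is Morita equivalent to $R$ over $C$ has an anti-auto\-mor\-phism restricting to $\sigma$ on $C$,
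\item[(C)] there is a Morita equivalence of type $\sigma$ between $R$ and $R^\op$.
\end{enumerate}
(Types are recalled in section~\ref{section:dualities}.) The implication (B)$\Rightarrow$(C) is formal. Interest in the converse comes from Saltman's theorem on involutions of Azumaya algebras \cite[Th.~3.1]{Sa78}.

Call $R$ \emph{$\Q$-finite} if its additive torsion subgroup is finite and $R\otimes_\Z\Q$ is finite dimensional over $\Q$. An equivalence as in (C) gives a duality $D$ on the finitely generated projective right $R$-modules. The main result of First \cite[Th.~5.4, Cor.~5.6]{Fi15} says that if $R$ is semilocal or $\Q$-finite, then:
\begin{enumerate}
\item[(1)] Every finitely generated projective $P$ satisfies $D^nP\cong P$ for some $n\geq 1$. For semilocal $R$, a single $n$ serves all $P$.
\item[(2)] Conditions (B) and (C) are equivalent.
\end{enumerate}
We prove both statements in full (Theorem~\ref{TH:periodic} and Corollary~\ref{CR:main}), assuming only Morita's theorems and basic facts on radicals and semisimple rings.

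\medskip

The proof in \cite{Fi15} uses the general bilinear forms of \cite{Fi15G}, and it shows that $D$ is compatible with reduction modulo radicals and with extension of scalars. In the $\Q$-finite case it also quotes two theorems of Bayer-Fluckiger, Kearton and Wilson \cite[Ths.~2.5, 2.8]{BKW87}: one to see that a certain quotient of $R$ is noetherian, and one, extending the Jordan--Zassenhaus Theorem \cite{Za38}, to see that this quotient has finitely many lattices of each rank. Two observations allow us to do without all of this.

The first is that $D^2$ does not change endomorphism rings. It therefore suffices to show that finitely many $P$ have a given endomorphism ring (Theorem~\ref{TH:finite}). This statement does not mention $D$, so $D$ never has to be carried over to another ring.

The second is that the required finiteness of lattices has a direct proof (Proposition~\ref{PR:lattices}). The usual proofs of the Jordan--Zassenhaus Theorem, such as \cite[\S26]{Re75}, treat division algebras first and then build up to semisimple algebras. Instead, we choose in each isomorphism class a lattice containing a fixed lattice with least possible index. It has no short nonzero vector, because such a vector would produce an automorphism with determinant between $0$ and $1$, and this would lower the index. The pigeonhole principle then bounds the index. No division algebras, maximal orders or extension groups appear.

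\medskip

Several ingredients are borrowed. The duality $D$, the idea of summing an orbit to get a self-dual progenerator, and the proof of (B)$\Rightarrow$(C) are from \cite{Fi15}. Lemma~\ref{LM:splitting} is a variant of \cite[Lm.~5.3]{Fi15}, itself modeled on an argument of Bass; our proof avoids the prime radical and noetherianity. Reducing questions on rings of finite rank to orders is an old device, see \cite{La74, BKW87}, as is the use of multiplicity vectors over semilocal rings, see \cite{FH00}. The statement of Proposition~\ref{PR:lattices} is known. Combining an element of least norm with the pigeonhole principle goes back to Hurwitz's proof that class numbers are finite (see \cite[Ch.~12]{IR90}), and the least index of a free sublattice is the quantity behind the class index of Masser and W\"ustholz (see \cite{JT23}). We have not seen the determinant step elsewhere.

\medskip

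Section~\ref{section:dualities} sets up $D$. Section~\ref{section:lattices} treats lattices, and section~\ref{section:projectives} derives the finiteness theorem for projective modules. Statements (1) and (2) are deduced in section~\ref{section:main}.

\medskip

{\bf Notation and conventions:} Rings are unital, subrings share the unity, and modules are right modules by default. We write $\rproj{R}$ for the category of finitely generated projective $R$-modules and $\Jac(R)$ for the Jacobson radical. Semisimple rings are artinian, the zero ring being allowed, and $R$ is \emph{semilocal} if $R/\Jac(R)$ is semisimple. For $c\in\Cent(R)$, multiplication by $c$ on a module $P$ is denoted $c_P$. Modules are always counted up to isomorphism.

\section{Progenerators and Dualities}
\label{section:dualities}

We begin with the facts needed from Morita theory; see \cite[\S18]{La99}. A \emph{progenerator} is a finitely generated projective generator. An \emph{$(S,R)$-progenerator} is a bimodule ${}_SK_R$ for which $K_R$ is a progenerator and $S\to\End(K_R)$ is bijective. For such $K$, the module ${}_SK$ is a progenerator as well, and each of its endomorphisms is right multiplication by a unique element of $R$. Morita equivalences between $S$ and $R$ correspond to $(S,R)$-progenerators, with composition corresponding to tensor product.

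When both centers are identified with $C$, the \emph{type} of $K$, and of the corresponding equivalence, is the automorphism $\sigma$ of $C$ with
\[
kc=\sigma(c)k\qquad\forall\, k\in K,\ c\in C.
\]
An equivalence \emph{over $C$} is one of type $\id_C$. Thus the algebras allowed in (B) are the algebras $\End_R(M)$, where $M$ is a progenerator and $c\in C$ is identified with $c_M$.

\medskip

Let $K$ be an $(R^\op,R)$-progenerator of type $\sigma$. For $P\in\rproj{R}$, put
\[
DP=\Hom_R(P,K),\qquad (fr)(p)=r^\op f(p)\quad (f\in DP,\ r\in R,\ p\in P),
\]
and for a homomorphism $w$, put $(Dw)(f)=f\circ w$. The module $DP$ is written $P^{[1]}$ in \cite{Fi15}.

\begin{lem}\label{LM:duality}
$D$ is an additive, fully faithful, contravariant functor from $\rproj{R}$ to itself, and $D(c_P)=\sigma(c)_{DP}$ for all $c\in C$.
\end{lem}

\begin{proof}
The map $f\mapsto f(1)$ identifies $DR$ with the left $R^\op$-module $K$, and turns $D(x\mapsto ax)$ into $k\mapsto ka$. By the facts above, $DR\in\rproj{R}$ and the map $D:\End_R(R)\to\End_R(DR)$ is bijective. Since $D$ is additive, it follows that $DP\in\rproj{R}$ and that $D:\Hom_R(P,Q)\to\Hom_R(DQ,DP)$ is bijective whenever $P$ and $Q$ are summands of finite powers of $R$. Finally, $f(pc)=f(p)c=\sigma(c)^\op f(p)$ for all $f\in DP$.
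\end{proof}

\section{Lattices}
\label{section:lattices}

This section contains all the arithmetic of the paper. A \emph{lattice} in a finite dimensional $\Q$-vector space is the $\Z$-span of a basis. Traces and determinants are taken over $\Q$.

\begin{prp}\label{PR:lattices}
Let $E$ be a finite dimensional semisimple $\Q$-algebra, let $\Lambda$ be a subring with $\Q\Lambda=E$, and let $V$ be a finite dimensional $E$-module. Then $G=\Aut_E(V)$ has finitely many orbits on the set of finitely generated $\Lambda$-submodules $X\subseteq V$ with $\Q X=V$.
\end{prp}

\begin{proof}
Assume $V\neq0$. Choose a basis $\{b_i\}$ of $E$ inside $\Lambda$ and a common denominator $m\geq1$ of its structure constants. Then $\Gamma=\Z+\sum_i\Z mb_i$ is a subring of $\Lambda$ and a lattice in $E$. If $X=\sum_jx_j\Lambda$ is as in the statement, then $L=\sum_jx_j\Gamma$ is a $\Gamma$-stable lattice in $V$ with $L\Lambda=X$. It is therefore enough to show that $G$ has finitely many orbits on the $\Gamma$-stable lattices.

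\Step{1}
Fix any lattice $L_0\subseteq V$ and a $\Q$-basis $\varphi_1,\dots,\varphi_s$ of $\Hom_E(V,E)$, scaled so that $\varphi_i(L_0)\subseteq\Gamma$. For $x\in V$, define $h_i(x)\in\End_E(V)$ and $\|x\|\in\Q$ by
\[
h_i(x):v\mapsto x\varphi_i(v),\qquad \|x\|=\max_i|\tr h_i(x)|.
\]
We claim that $\|x\|>0$ when $x\neq0$. As $E$ is semisimple, there is an $E$-linear projection $p$ of $V$ onto $xE$, and $p$ lifts along the surjection $E\to xE$, $a\mapsto xa$. That is, $p(v)=x\varphi(v)$ for some $\varphi\in\Hom_E(V,E)$. So $p$ is a $\Q$-linear combination of the $h_i(x)$, and $\tr p=\dim_\Q xE>0$ proves the claim.

Hence the linear forms $x\mapsto\tr h_i(x)$ span the dual of $V$, and $\|\cdot\|$ is a norm. In a fixed basis, the entries of $h_i(x)$ are linear in $x$, so they are $O(\|x\|)$. Given $x$, choose $i$ and a sign with $\pm\tr h_i(x)=-\|x\|$, and put $g_x=1\pm h_i(x)$. Expanding the determinant gives $\det g_x=1-\|x\|+O(\|x\|^2)$ as $\|x\|\to0$. There is thus $\delta>0$ such that
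\begin{equation}\label{EQ:det}
0<\|x\|<\delta\quad\Longrightarrow\quad 0<\det g_x<1.
\end{equation}

\Step{2}
Consider an orbit of $\Gamma$-stable lattices. Since $G$ contains the nonzero rational scalars, some member $L$ of the orbit contains $L_0$. Choose such an $L$ with $[L:L_0]$ minimal.

Suppose that $x\in L$ and $0<\|x\|<\delta$. Then $g_x\in G$ by \eqref{EQ:det}, and $g_xL_0\subseteq L_0+x\Gamma\subseteq L$. So $g_x^{-1}L$ is in the same orbit, contains $L_0$, and satisfies
\[
[g_x^{-1}L:L_0]=[L:g_xL_0]=\det(g_x)\,[L:L_0]<[L:L_0].
\]
This contradicts minimality. Hence distinct points of $L$ are at distance at least $\delta$.

Cover a fundamental parallelepiped of $L_0$ by finitely many sets of diameter less than $\delta$, say $N$ of them. The number $N$ does not depend on the orbit. The parallelepiped contains $[L:L_0]$ points of $L$, at most one in each set, so $[L:L_0]\leq N$. Thus $L_0\subseteq L\subseteq\frac{1}{N!}L_0$, which leaves finitely many possibilities for $L$.
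\end{proof}

\section{Projective Modules With a Given Endomorphism Ring}
\label{section:projectives}

We precede the finiteness theorem with two lemmas. The first is standard.

\begin{lem}\label{LM:lifting}
Let $J\subseteq\Jac(R)$ be an ideal and let $P,Q\in\rproj{R}$. Every homomorphism $P/PJ\to Q/QJ$ lifts to a homomorphism $P\to Q$, and any lift of an isomorphism is an isomorphism.
\end{lem}

\begin{proof}
Lifts exist because $P$ is projective. A lift of an isomorphism is onto by Nakayama's Lemma, so it splits. Its kernel $W$ is then a summand of $P$ with $W/WJ=0$, so $W=0$, again by Nakayama's Lemma.
\end{proof}

\begin{lem}\label{LM:splitting}
Let $R$ be $\Q$-finite with torsion ideal $T$. Let $E$ be the quotient of $R\otimes_\Z\Q$ by its Jacobson radical, and let $I$ be the kernel of the natural map $\pi:R\to E$. Then $T\subseteq I$, and there is an ideal $U$ such that
\[
R/U\ \text{is semisimple},\qquad T+U=R,\qquad I\cap U\subseteq\Jac(R).
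\]
\end{lem}

\begin{proof}
Clearly $T\subseteq I$. As $\Jac(R\otimes_\Z\Q)$ is nilpotent, some power of $I$ lies in $T$. So a simple module killed by $T$ is killed by $I$. Every other simple module has the form $xT$, and is therefore a quotient of the finite module $T$. Hence there are finitely many of these, say $X_1,\dots,X_r$, each finite and with $X_iT=X_i$.

Let $U$ be the annihilator of $X_1\oplus\dots\oplus X_r$. Then $I\cap U$ kills every simple module, so it lies in $\Jac(R)$. The map $a\mapsto(xa)_x$, with $x$ running over the elements of all the $X_i$, embeds the module $R/U$ in a finite direct sum of copies of the $X_i$. So $R/U$ is itself such a sum. It follows that $R/U$ is a semisimple ring and that $(R/U)T=R/U$, that is, $T+U=R$.
\end{proof}

\begin{thm}\label{TH:finite}
Let $R$ be semilocal or $\Q$-finite, and let $B$ be a ring. Then only finitely many $P\in\rproj{R}$ satisfy $\End_R(P)\cong B$.
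\end{thm}

\begin{proof}
Over a semisimple ring there are finitely many modules of each finite length $\ell$, and the endomorphism ring of such a module contains $\ell$ nonzero orthogonal idempotents. So a bound on the length, the cardinality or the $\Q$-dimension of the endomorphism ring leaves finitely many modules. We use this three times. Let $P\in\rproj{R}$ satisfy $\End_R(P)\cong B$.

Suppose $R$ is semilocal and put $J=\Jac(R)$. By Lemma~\ref{LM:lifting}, the map $\End_R(P)\to\End_R(P/PJ)$ is onto, and $1+w$ is invertible for every $w$ in its kernel. The target is semisimple, so it is isomorphic to $B/\Jac(B)$. This leaves finitely many possibilities for $P/PJ$, which determines $P$ by Lemma~\ref{LM:lifting}.

Now suppose $R$ is $\Q$-finite, and use the notation of Lemma~\ref{LM:splitting}. Write $P=eR^n$ with $e\in\nMat{R}{n}$ idempotent. Then $B\cong e\nMat{R}{n}e$ is an additive summand of $\nMat{R}{n}$, so $B$ is $\Q$-finite. Since $I+U=R$, the Chinese Remainder Theorem gives
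\[
P/P(I\cap U)\cong P/PU\oplus P/PI,
\]
and this module determines $P$ by Lemma~\ref{LM:lifting}. We show that each summand has finitely many possibilities.

Because $T$ maps onto $R/U$, the set $e\nMat{T}{n}e$ maps onto $\End_R(P/PU)$. This set consists of torsion elements, so $|\End_R(P/PU)|$ is at most the order of the torsion subgroup of $B$. As $R/U$ is semisimple, this settles $P/PU$.

Next, put $\Lambda=\pi(R)$ and $V=\pi(e)E^n$, and note that $\Q\Lambda=E$. The image of $e\nMat{R}{n}e$ spans $\End_E(V)=\pi(e)\nMat{E}{n}\pi(e)$ over $\Q$. Therefore $\dim_\Q\End_E(V)\leq\dim_\Q(B\otimes_\Z\Q)$, and there are finitely many possibilities for $V$. Since $P/PI\cong\pi(e)\Lambda^n$ is a finitely generated $\Lambda$-submodule spanning $V$, Proposition~\ref{PR:lattices} settles $P/PI$.
\end{proof}

\section{First's Theorem}
\label{section:main}

We can now prove statements (1) and (2) of section~\ref{section:overview}.

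\begin{thm}[First]\label{TH:periodic}
Let $R$ be semilocal or $\Q$-finite, let $K$ be an $(R^\op,R)$-progenerator, and let $D=\Hom_R(-,K)$. Each $P\in\rproj{R}$ satisfies $D^nP\cong P$ for some $n\geq1$. If $R$ is semilocal, $n$ can be chosen independently of $P$.
\end{thm}

\begin{proof}
By Lemma~\ref{LM:duality}, $D^2$ is covariant and fully faithful, so the modules $P$, $D^2P$, $D^4P,\dots$ have isomorphic endomorphism rings. By Theorem~\ref{TH:finite}, $D^{2j}P\cong D^{2k}P$ for some $j<k$. Fully faithful functors reflect isomorphisms, so $P\cong D^{2(k-j)}P$.

Let $R$ be semilocal with $t$ simple modules, and let $[P]\in\Z^t$ list their multiplicities in $P/P\Jac(R)$. This vector is additive in $P$, and it determines $P$ by Lemma~\ref{LM:lifting}. The subgroup of $\Z^t$ generated by all the $[P]$ is generated by finitely many of them, say $[P_1],\dots,[P_s]$. Choose $n\geq 1$ with $D^nP_i\cong P_i$ for all $i$. For any $P$, there are direct sums $X,Y$ of copies of the $P_i$ with $[P]+[X]=[Y]$, that is, $P\oplus X\cong Y$. Applying $D^n$ gives $D^nP\oplus X\cong Y$. Thus $[D^nP]=[P]$, and $D^nP\cong P$.
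\end{proof}

\begin{cor}[First]\label{CR:main}
Let $R$ be semilocal or $\Q$-finite, with center $C$, and let $\sigma\in\Aut(C)$. There is a Morita equivalence of type $\sigma$ between $R$ and $R^\op$ if and only if some $C$-algebra that is Morita equivalent to $R$ over $C$ has an anti-automorphism restricting to $\sigma$ on $C$.
\end{cor}

\begin{proof}
Let $K$ be an $(R^\op,R)$-progenerator of type $\sigma$, and choose $n\geq1$ with $D^nR\cong R$. Then
\[
M=R\oplus DR\oplus\dots\oplus D^{n-1}R
\]
is a progenerator, and there is an isomorphism $u:M\to DM$. By Lemma~\ref{LM:duality}, the map $w\mapsto u^{-1}\circ Dw\circ u$ is an anti-automorphism of $\End_R(M)$ taking $c_M$ to $\sigma(c)_M$.

Conversely, let $M$ be a progenerator and let $\alpha$ be an anti-automorphism of $S=\End_R(M)$ restricting to $\sigma$ on $C$. The rule $r^\op\cdot m\cdot s=\alpha(s)mr$ makes $M$ into an $(R^\op,S)$-progenerator $M'$, which has type $\sigma$ since $m\cdot c=m\sigma(c)=\sigma(c)^\op\cdot m$. As ${}_SM_R$ has type $\id_C$, the $(R^\op,R)$-progenerator $M'\otimes_SM$ has type $\sigma$.
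\end{proof}

We end by noting that Theorem~\ref{TH:periodic} has arithmetic content, so some argument like that of section~\ref{section:lattices} is to be expected in any proof.

\begin{example}
Let $\mathfrak a$ be a nonzero ideal in the ring of integers $\mathcal O$ of a number field. Take $R=\mathcal O\times\mathcal O$ and $K=\mathfrak a\times\mathcal O$, with the componentwise right action and the left action $(a,b)^\op(x,y)=(bx,ay)$. Write $R$-modules as pairs of $\mathcal O$-modules, and let $*$ denote the $\mathcal O$-dual. Then $D(P_1,P_2)\cong(P_2^*,P_1^*\otimes\mathfrak a)$, so $D^{2n}R\cong(\mathfrak a^{-n},\mathfrak a^n)$. Theorem~\ref{TH:periodic} therefore implies that the class group of $\mathcal O$ is torsion.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKW87}
E.~Bayer-Fluckiger, C.~Kearton and S.~M.~J.~Wilson, \emph{Decomposition of modules, forms and simple knots}, J. Reine Angew. Math. \textbf{375/376} (1987), 167--183.

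\bibitem{FH00}
A.~Facchini and D.~Herbera, \emph{$K_0$ of a semilocal ring}, J. Algebra \textbf{225} (2000), 47--69.

\bibitem{Fi15G}
U.~A.~First, \emph{General bilinear forms}, Israel J. Math. \textbf{205} (2015), 145--183.

\bibitem{Fi15}
U.~A.~First, \emph{Rings that are Morita equivalent to their opposites}, J. Algebra \textbf{430} (2015), 26--61. Numbering follows arXiv:1305.5139.

\bibitem{IR90}
K.~Ireland and M.~Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Graduate Texts in Math. 84, Springer, 1990.

\bibitem{JT23}
H.~Johnston and A.~Torzewski, \emph{On the existence of free sublattices of bounded index and arithmetic applications}, arXiv:2306.17764.

\bibitem{La74}
E.~L.~Lady, \emph{Summands of finite rank torsion free abelian groups}, J. Algebra \textbf{32} (1974), 51--52.

\bibitem{La99}
T.~Y.~Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Math. 189, Springer, 1999.

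\bibitem{Re75}
I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem{Sa78}
D.~J.~Saltman, \emph{Azumaya algebras with involution}, J. Algebra \textbf{52} (1978), 526--539.

\bibitem{Za38}
H.~Zassenhaus, \emph{Neuer Beweis der Endlichkeit der Klassenzahl bei unimodularer \"Aquivalenz endlicher ganzzahliger Substitutionsgruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{12} (1938), 276--288.

\end{thebibliography}

\end{document}
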